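\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\tH}{\widetilde H}
\DeclareMathOperator{\re}{Re}

\title[A direct proof of space--time Runge approximation]{A direct proof of space--time Runge approximation for weakly viscous nonlocal waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
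We give a short, self-contained proof of Zimmermann's space--time Runge approximation theorem for the operator $\partial_t^2+(-\Delta)^r\partial_t+(-\Delta)^s+q$, $0\le r<s$. Exterior data act as interior sources. We show that these sources approximate every $L^2$ source with zero time integral, and the theorem then follows from the usual energy estimate. No adjoint problem is solved, very weak solutions are not used, and the potential need not be small. The required unique continuation is proved from the Blaschke condition and the poles of the Gamma function. We also give short proofs of the two accompanying theorems, on very weak well-posedness and on the recovery of a nonlinear damping coefficient.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A nonlocal equation can often be steered from a small open set outside its domain, so that the solution comes arbitrarily close to a given interior function. Zimmermann \cite{Z2} recently proved this Runge property for weakly viscous waves in a norm that includes the velocity, and used it to identify a nonlinear damping term. His proof passes through a theory of very weak solutions, which he constructs for small potentials. In this article we derive the theorem directly from the energy estimate.

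Let $\Omega\subset\R^n$, $n\geq1$, be a bounded open set, let $T>0$, and let $0\le r<s$. Put $\Omega_e=\R^n\setminus\overline\Omega$, write $A_T=A\times(0,T)$, and set
\[
 L_q=\partial_t^2+(-\Delta)^r\partial_t+(-\Delta)^s+q(x,t),
\]
where $(-\Delta)^\rho$ has Fourier symbol $|\xi|^{2\rho}$. For $\varphi\in C_c^\infty((\Omega_e)_T)$, we denote by $u_\varphi$ the finite energy solution of
\begin{equation}\label{eq:exterior}
\begin{cases}
 L_qu=0&\text{in }\Omega_T,\\
 u=\varphi&\text{in }(\Omega_e)_T,\\
 u(0)=\partial_tu(0)=0&\text{in }\Omega.
\end{cases}
\end{equation}

\subsection{Exterior data and space--time approximation}
Let $\tH^\rho=\tH^\rho(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in $H^\rho(\R^n)$, with antidual $H^{-\rho}$. Approximation takes place in the Hilbert spaces
\[
 X=L^2(0,T;\tH^s)\cap H^1(0,T;\tH^r),\qquad X_0=\{w\in X:w(0)=0\},
\]
which are called $X^1_{s,r}(\Omega_T)$ and $X^1_{s,r,0}(\Omega_T)$ in \cite{Z2}. The Runge set of an open set $W\subset\Omega_e$ is
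\[
 \mathscr R_W=\{u_\varphi-\varphi:\varphi\in C_c^\infty(W_T)\}.
\]

Let $S_qg$ solve $L_qu=g$ with zero exterior and initial data. Then
\begin{equation}\label{eq:factor}
 u_\varphi-\varphi=S_qF_\varphi,\qquad
 F_\varphi=-\bigl((-\Delta)^r\partial_t\varphi+(-\Delta)^s\varphi\bigr)\big|_{\Omega_T}\in L^2(\Omega_T).
\end{equation}
Our proof treats the two factors separately. The operator $S_q\colon L^2(\Omega_T)\to X_0$ is bounded, and it has dense range because $w=S_q(L_qw)$ for every test function $w$. It is therefore enough to approximate sources in $L^2(\Omega_T)$ by the functions $F_\varphi$, a problem in which neither the potential nor the space $X_0$ appears. The only obstruction is that $\int_0^TF_\varphi\,dt=0$ when $s$ is an integer. We meet this constraint by adding an impulse just before time $T$.

\subsection{Main results}
We call a measurable $q\colon\Omega_T\to\R$ \emph{admissible} if there is a constant $C_q$ such that, for almost every $t$,
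\begin{equation}\label{eq:admissible}
 \|q(t)h\|_{L^2(\Omega)}\le C_q\|h\|_{H^s}\qquad\text{for all }h\in\tH^s.
\end{equation}
By the H\"older and Sobolev inequalities, $q\in L^\infty(0,T;L^\ell(\Omega))$ is admissible if $\ell\ge n/s$ for $2s<n$, if $\ell>2$ for $2s=n$, and if $\ell\ge2$ for $2s>n$. This covers the whole class $\mathcal Q_s$ of \cite{Z2}. We consider three regimes of orders:
\begin{enumerate}[(i)]
\item $s$ is an integer and $r$ is not;
\item $r$ is an integer (possibly $0$) and $s$ is not;
\item none of $r$, $s$, $s-r$ and $s-r+n/2$ is an integer.
\end{enumerate}
These are the regimes of \cite{Z2}, except that we also allow $n=1$ in (iii).

\begin{theorem}[Space--time Runge approximation]\label{thm:runge}
Let $q$ be admissible, let $W\subset\Omega_e$ be nonempty and open, and assume one of \textup{(i)--(iii)}. Then $\mathscr R_W$ is dense in $X_0$ and in $L^2(0,T;\tH^s)$.
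\end{theorem}

This contains the main theorem of \cite{Z2}, namely its Theorem~1.2, where in addition $\Omega$ is Lipschitz and $q$ is small and distributionally continuous in time. The next two statements contain the other results of that paper, its Theorems~1.1 and~1.3.

\begin{theorem}[Very weak solutions]\label{thm:veryweak}
Let $0\le r<s$, let $q$ be admissible, and put $\sigma=\max\{2r-s,0\}$. For every $(u_0,u_1,f)\in\tH^\sigma\times H^{-s}\times X'$, the equation $L_qu=f$ with zero exterior data and initial data $(u_0,u_1)$ has exactly one very weak solution in the sense of Definition~\ref{def:veryweak}. It is linear in the data and satisfies
\[
 \|u\|_{L^\infty(0,T;L^2(\Omega))}+\|u\|_{L^2(0,T;\tH^r)}
 \le C\bigl(\|u_0\|_{H^\sigma}+\|u_1\|_{H^{-s}}+\|f\|_{X'}\bigr).
\]
\end{theorem}

For the inverse problem, let $0\le\gamma\in L^\infty(\Omega_T)$ and $N(z)=|z|^{p-2}z$. Replace the first line of \eqref{eq:exterior} by
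\begin{equation}\label{eq:nonlinear}
 L_0u+\gamma N(\partial_tu)=0\quad\text{in }\Omega_T.
\end{equation}
The Dirichlet-to-Neumann map sends $\varphi$ to the distribution
\[
 \Lambda_\gamma(\varphi)=\bigl((-\Delta)^r\partial_tu+(-\Delta)^su\bigr)\big|_{(\Omega_e)_T}.
\]

\begin{theorem}[Uniqueness of the damping coefficient]\label{thm:inverse}
Assume $r>0$, one of \textup{(i)--(iii)}, and $2<p\le2+4r/n$. Let $0\le\gamma_1,\gamma_2\in L^\infty(\Omega_T)$, and let $W_1,W_2\subset\Omega_e$ be nonempty and open. Suppose that for each real-valued $\varphi\in C_c^\infty((W_1)_T)$ there are arbitrarily small $\delta>0$ with
\begin{equation}\label{eq:sameDN}
 \Lambda_{\gamma_1}(\delta\varphi)=\Lambda_{\gamma_2}(\delta\varphi)\quad\text{in }(W_2)_T.
\end{equation}
Then $\gamma_1=\gamma_2$ almost everywhere.
\end{theorem}

\subsection{Relation to earlier work on nonlocal approximation}
Approximation by $s$-harmonic functions was discovered by Dipierro, Savin and Valdinoci \cite{DSV}. Ghosh, Salo and Uhlmann \cite{GSU} gave the argument that is now standard: a functional annihilating the Runge set is taken as the source of an adjoint problem, and unique continuation is applied to the solution. Kow, Lin and Wang \cite{KLW} treated fractional waves. In this scheme a stronger norm means a rougher adjoint source. Finite energy solutions give density in $L^2(0,T;\tH^r)$ \cite{Z1}, while the stronger results of \cite{LTZ,Zd,Z2} use very weak solutions. In \cite{Z2} these are obtained from two nested limits, one in the data and one in a parabolic regularization, and from an estimate that requires $q$ to be small. A theory without smallness, for damped equations with sources in $L^2(0,T;H^{-s})$, is announced there.

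The factorization \eqref{eq:factor} makes this construction unnecessary, along with the description of the dual of $X_0$. We only take an orthogonal complement in $L^2(\Omega_T)$. For a single fractional Laplacian, the analogue of the map $\varphi\mapsto F_\varphi$ and its dense range appear in \cite{GRSU}. Our final impulse is the counterpart of the concentrated test functions with which \cite{Z2} excludes stationary adjoint solutions.

The proof in \cite{Z2} also imports fractional unique continuation and the entanglement principle. That principle was found by Feizmohammadi, Krupchyk and Uhlmann \cite{FKU} on closed manifolds and proved in $\R^n$ by Feizmohammadi and Lin \cite{FL}; Lin and Liu \cite{LL} give sharp versions. Lemma~\ref{lem:separation} below proves the case we need. For $n\ge2$ its statement is known, and its plan (iterate the Laplacian, interpolate from the integers, compare poles) comes from \cite{FKU,FL}. Moment arguments for a single power go back to Riesz \cite{Riesz}. We shorten the proof by using the kernel $|x-y|^{-n-2z}$ in place of the heat semigroup. For compactly supported functions the resulting transforms are entire and bounded on vertical lines. The Blaschke condition then replaces the interpolation theorem of Pila used in \cite{FL}, and no support theorem for spherical means is needed.

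Theorem~\ref{thm:veryweak} is an instance of the transposition method of Lions and Magenes \cite{LM}. For Theorem~\ref{thm:inverse} we first show that equal measurements force equal solutions, as \cite{Z1} does for linear potentials. This avoids the asymptotic response formula, the Green identity and the adjoint approximation of \cite[Section~5]{Z2}.

\subsection{Organization of the article}
Section~\ref{sec:forward} fixes notation and states the energy estimate. Theorem~\ref{thm:runge} is proved in Section~\ref{sec:runge}, Theorem~\ref{thm:veryweak} in Section~\ref{sec:veryweak}, and Theorem~\ref{thm:inverse} in Section~\ref{sec:inverse}. The statements presuppose that the forward problems are well posed. This is known \cite{Z1,Z2}, but we include the classical proof in Appendix~\ref{app}, so that no result of those papers is used.

\section{Forward theory}\label{sec:forward}

Functions are complex-valued, and functions on $\Omega$ are extended by zero to $\R^n$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^n)$, and $\langle\cdot,\cdot\rangle$ for duality pairings, all antilinear in the second entry. We use $\N=\{1,2,\dots\}$.

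\subsection{Energy spaces}
Let
\[
 \E=C([0,T];\tH^s)\cap C^1([0,T];L^2(\Omega))\cap H^1(0,T;\tH^r),
\]
and let $\E_0$ be the closed subspace on which $u(0)=\partial_tu(0)=0$. Put
\[
 \|u\|_{\E(t)}^2=\sup_{0\le\tau\le t}\bigl(\|u(\tau)\|_{H^s}^2+\|\partial_tu(\tau)\|^2\bigr)+\int_0^t\|\partial_tu\|_{H^r}^2\,d\tau
\]
and $\|u\|_\E=\|u\|_{\E(T)}$. The inclusion $\E_0\subset X_0$ is continuous. Let $\mathcal D\subset\E_0$ be the span of the products $\eta(t)\psi(x)$, where $\psi\in C_c^\infty(\Omega)$ and $\eta\in C^\infty([0,T])$ vanishes near $0$.

\begin{lemma}[Test functions]\label{lem:dense}
The space $\mathcal D$ is dense in $L^2(0,T;\tH^s)$, in $X_0$ and in $\E_0$.
\end{lemma}

\begin{proof}
Extend an element of one of these spaces by zero to $t<0$, and convolve it in time with a mollifier supported in $(\eps,2\eps)$. The result converges in the same space as $\eps\to0$; in the last two cases this uses the vanishing initial values. So it suffices to approximate a function $w\in C^\infty([0,T];\tH^s)$ that vanishes near $0$. Approximate $\partial_t^2w$ in $L^2(0,T;\tH^s)$ by elements of $\mathcal D$, and integrate twice from $0$. This gives elements of $\mathcal D$ converging to $w$ in $C^1([0,T];\tH^s)$.
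\end{proof}

\subsection{Finite energy solutions}
Equations in $\Omega_T$ are understood in the sense of distributions.

\begin{proposition}[Energy estimate]\label{prop:linear}
Let $q$ be admissible. For each $g\in L^2(0,T;H^{-r})$ there is a unique $u=S_qg\in\E_0$ with $L_qu=g$ in $\Omega_T$, and
\begin{equation}\label{eq:L2}
 \|S_qg\|_\E\le C\|g\|_{L^2(0,T;H^{-r})}.
\end{equation}
If $g\in L^2(\Omega_T)$, then also
\begin{equation}\label{eq:L1}
 \|S_qg\|_{\E(t)}\le C\int_0^t\|g(\tau)\|\,d\tau,\qquad 0\le t\le T.
\end{equation}
\end{proposition}

See Appendix~\ref{app} for the proof. A finite energy solution of \eqref{eq:exterior} is one with $u-\varphi\in\E_0$; on Lipschitz domains this is the notion used in \cite{Z2}. Since $\varphi=0$ in $\Omega_T$, the solution is given by \eqref{eq:factor}.

\section{Runge approximation}\label{sec:runge}

In this section $W\subset\Omega_e$ is nonempty and open, and one of (i)--(iii) holds.

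\subsection{Unique continuation from the exterior}
We use two classical facts. The first is the formula for the fractional Laplacian away from the support. For $a\in L^2(\Omega)$, $x\in\Omega_e$ and $z\in\C$, set
\[
 M_a(x,z)=\int_\Omega\frac{a(y)}{|x-y|^{n+2z}}\,dy,\qquad G(z)=\Gamma(z+1)\Gamma(z+n/2).
\]
Then, for every $\rho\ge0$,
\begin{equation}\label{eq:kernel}
 (-\Delta)^\rho a(x)=-\pi^{-1-n/2}\,4^\rho\sin(\pi\rho)\,G(\rho)\,M_a(x,\rho)\quad\text{in }\Omega_e.
\end{equation}
This is trivial for $\rho=0$. For $0<\rho<1$ it is the singular integral representation \cite{Kw}, whose constant $4^\rho\pi^{-n/2}\Gamma(\rho+n/2)/|\Gamma(-\rho)|$ we have rewritten by the reflection formula. It passes from $\rho$ to $\rho+1$ because
\[
 \Delta|x|^{-n-2\rho}=4(\rho+1)(\rho+n/2)|x|^{-n-2\rho-2}.
\]

The second fact is the following uniqueness principle.
\begin{itemize}
\item[(B)] If $F$ is holomorphic in $\re z>0$, satisfies $|F(z)|\le Ce^{C\re z}$ there, and vanishes on $\N$, then $F\equiv0$.
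\end{itemize}
Indeed, the zeros $\zeta_k$ of a nonzero bounded holomorphic function on the unit disc obey the Blaschke condition $\sum(1-|\zeta_k|)<\infty$ \cite[Theorem~15.23]{Rudin}. In the variable $\zeta=(z-1)/(z+1)$, the bounded function $e^{-Cz}F(z)$ vanishes at the points $1-2/(k+1)$, which violate it.

\begin{lemma}[Separation of two powers]\label{lem:separation}
Let $a,b\in L^2(\Omega)$ satisfy $(-\Delta)^ra+(-\Delta)^sb=0$ in $W$. Then $a=0$ if $r$ is not an integer, and $b=0$ if $s$ is not an integer.
\end{lemma}

\begin{proof}
\emph{Step 1: A vanishing criterion.} Let $h\in L^2(\Omega)$, and suppose that for each $x\in W$ the function $M_h(x,\cdot)$ vanishes on a progression $z_0+\N$ or $z_0-\N$. We claim that $h=0$.

Since $\log|x-y|$ is bounded for $y\in\Omega$, the function $M_h(x,\cdot)$ is entire and
\begin{equation}\label{eq:growth}
 |M_h(x,z)|\le Ce^{C|\re z|},\qquad C=C(h,x).
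\end{equation}
By (B), applied to $z\mapsto M_h(x,z_0\pm z)$, it vanishes identically. In particular,
\[
 \int_\Omega h(y)|x-y|^{2m}\,dy=0,\qquad m=0,1,2,\dots,
\]
for $x\in W$. These integrals are polynomials in $x$, so they vanish for all $x\in\R^n$. Multiplying by $(-1)^m/m!$ and summing gives $h*e^{-|\cdot|^2}=0$. The Fourier transform of the Gaussian has no zeros, so $h=0$.

\emph{Step 2: Iterating the Laplacian.} Put $\alpha=4^r\sin(\pi r)$ and $\beta=4^s\sin(\pi s)$. Apply $(-\Delta)^k$ to the hypothesis and use \eqref{eq:kernel}. For $x\in W$ and $z=k\in\N$ this gives
\begin{equation}\label{eq:relation}
 \alpha\,\frac{G(z+r)}{G(z+s)}\,M_a(x,z+r)+\beta\,M_b(x,z+s)=0.
\end{equation}
In regimes (i) and (ii) exactly one of $\alpha,\beta$ is nonzero, and Step~1 finishes the proof.

\emph{Step 3: Regime \textup{(iii)}.} Now $\alpha\beta\ne0$. For $0<\lambda<\mu$ and $\re z\ge0$, Euler's beta integral gives
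\[
 \left|\frac{\Gamma(z+\lambda)}{\Gamma(z+\mu)}\right|
 =\frac1{\Gamma(\mu-\lambda)}\left|\int_0^1\theta^{z+\lambda-1}(1-\theta)^{\mu-\lambda-1}\,d\theta\right|
 \le\frac{\Gamma(\lambda)}{\Gamma(\mu)}.
\]
Hence $G(z+r)/G(z+s)$ is bounded in the right half-plane. By \eqref{eq:growth} and (B), the identity \eqref{eq:relation} holds in that half-plane, and so on $\C$ as an identity of meromorphic functions. Its second term is entire, so its first term has no poles.

Take $z=-r-m$ with $m\in\N$. Then $G(z+r)$ has a pole, whereas $G(z+s)$ is finite because neither $s-r$ nor $s-r+n/2$ is an integer. Thus $M_a(x,-m)=0$ for all $m\in\N$ and $x\in W$, and $a=0$ by Step~1. Now \eqref{eq:relation} and Step~1 give $b=0$.
\end{proof}

\begin{lemma}[Space--time unique continuation]\label{lem:ucp}
Suppose that $v\in L^2(\Omega_T)$ satisfies, for one choice of sign,
\[
 \pm(-\Delta)^r\partial_tv+(-\Delta)^sv=0\quad\text{in }W_T
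\]
in the sense of distributions. Then $v$ is independent of $t$. If $s$ is not an integer, then $v=0$.
\end{lemma}

\begin{proof}
For each $\eta\in C_c^\infty(0,T)$, Lemma~\ref{lem:separation} applies to $a=\mp\int_0^Tv\eta'\,dt$ and $b=\int_0^Tv\eta\,dt$. If $s$ is not an integer, then $b=0$ for all $\eta$, so $v=0$. Otherwise $r$ is not an integer and $a=0$ for all $\eta$, so $\partial_tv=0$.
\end{proof}

\subsection{Approximation in the space--time energy space}

\begin{proof}[Proof of Theorem~\ref{thm:runge}]
Let $\mathcal F=\{F_\varphi:\varphi\in C_c^\infty(W_T)\}\subset L^2(\Omega_T)$, and let $Z$ be the closure of the subspace $\mathscr R_W=S_q\mathcal F$ in $X_0$.

\emph{Step 1: Sources with zero time integral.} If $v\in L^2(\Omega_T)$ is orthogonal to $\mathcal F$, then $-(-\Delta)^r\partial_tv+(-\Delta)^sv=0$ in $W_T$. By Lemma~\ref{lem:ucp}, $v$ is independent of $t$. Hence every $g\in L^2(\Omega_T)$ with $\int_0^Tg\,dt=0$ lies in $\mathcal F^{\perp\perp}=\overline{\mathcal F}$. Since $S_q\colon L^2(\Omega_T)\to X_0$ is continuous, $S_qg\in Z$ for every such $g$.

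\emph{Step 2: Arbitrary sources.} For $g\in L^2(\Omega_T)$ and $0<\eps<T$, define
\[
 g_\eps(x,t)=\eps^{-1}\mathbf 1_{(T-\eps,T)}(t)\int_0^Tg(x,\tau)\,d\tau.
\]
By Step~1, $S_qg-S_qg_\eps\in Z$. By \eqref{eq:L1}, the functions $S_qg_\eps$ are bounded in $X_0$ and vanish for $t\le T-\eps$. For every $w\in X_0$ we therefore have
\[
 |(S_qg_\eps,w)_X|^2\le C\int_{T-\eps}^T\bigl(\|w\|_{H^s}^2+\|\partial_tw\|_{H^r}^2\bigr)\,dt\to0
 \quad\text{as }\eps\to0.
\]
Thus $S_qg_\eps\to0$ weakly. Closed subspaces are weakly closed, so $S_qg\in Z$.

\emph{Step 3: Conclusion.} If $w\in\mathcal D$, then $L_qw\in L^2(\Omega_T)$ by \eqref{eq:admissible}, and so $w=S_q(L_qw)\in Z$. Lemma~\ref{lem:dense} gives $Z=X_0$. By the same lemma, the continuous inclusion $X_0\subset L^2(0,T;\tH^s)$ has dense range, which gives the second assertion.
\end{proof}

\begin{remark}[Approximation uniformly in time]
If $s$ is not an integer, Lemma~\ref{lem:ucp} shows that $\mathcal F$ is dense in $L^2(\Omega_T)$. Step~2 can then be omitted, and the proof gives density of $\mathscr R_W$ in $\E_0$ for the stronger norm $\|\cdot\|_\E$. This fails for $s\in\N$ and $q=0$. In that case $\int_0^TF_\varphi\,dt=0$, so every $w\in\mathscr R_W$ satisfies
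\[
 \partial_tw(T)+(-\Delta)^rw(T)+(-\Delta)^s\int_0^Tw\,dt=0\quad\text{in }\Omega,
\]
and this relation defines a proper closed subspace of $\E_0$.
\end{remark}

\section{Very weak theory}\label{sec:veryweak}

For $g\in L^2(0,T;H^{-r})$, let $v_g\in\E$ solve
\[
 \bigl(\partial_t^2-(-\Delta)^r\partial_t+(-\Delta)^s+q\bigr)v_g=g\quad\text{in }\Omega_T,\qquad v_g(T)=\partial_tv_g(T)=0.
\]
It is supplied by Proposition~\ref{prop:linear} after the substitution $t\mapsto T-t$, which preserves admissibility. The following is \cite[Definition~3.3]{Z2}, with the cases $s<2r$ and $2r\le s$ merged by means of $\sigma=\max\{2r-s,0\}$.

\begin{definition}[Very weak solutions]\label{def:veryweak}
A \emph{very weak solution} with data $(u_0,u_1,f)$ is a function $u\in L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;\tH^r)$ such that, for all $g\in L^2(0,T;H^{-r})$,
\begin{equation}\label{eq:transposition}
\begin{split}
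 \int_0^T\langle u,g\rangle\,dt={}&\langle f,v_g\rangle-(u_0,\partial_tv_g(0))+\langle u_1,v_g(0)\rangle\\
 &+\bigl((-\Delta)^{\sigma/2}u_0,(-\Delta)^{r-\sigma/2}v_g(0)\bigr).
\end{split}
\end{equation}
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:veryweak}]
Let $D=\|u_0\|_{H^\sigma}+\|u_1\|_{H^{-s}}+\|f\|_{X'}$. Since $0\le 2r-\sigma\le s$, the right-hand side of \eqref{eq:transposition} has modulus at most $CD\|v_g\|_\E$. By \eqref{eq:L2}, it is a bounded antilinear functional of $g\in L^2(0,T;H^{-r})$. By reflexivity, exactly one $u\in L^2(0,T;\tH^r)$ satisfies \eqref{eq:transposition}. It is linear in the data and has norm at most $CD$.

By \eqref{eq:L1}, we also have $|\int_0^T(u,g)\,dt|\le C_1D\int_0^T\|g\|\,dt$ for $g\in L^2(\Omega_T)$. Choosing $g=\mathbf 1_Iu$ with $I=\{t:\|u(t)\|>C_1D\}$ shows that $I$ is a null set.
\end{proof}

\section{The inverse problem for nonlinear damping}\label{sec:inverse}

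\subsection{Nonlinear forward theory}
The following statement is also proved in Appendix~\ref{app}.

\begin{proposition}[Solutions of the damped equation]\label{prop:nonlinear}
Let $0\le\gamma\in L^\infty(\Omega_T)$ and $2<p\le2+4r/n$. For each $g\in L^2(\Omega_T)$ there is a unique $U\in\E_0$ with $L_0U+\gamma N(\partial_tU)=g$ in $\Omega_T$, and
\begin{equation}\label{eq:linearization}
 \|U-S_0g\|_\E\le C\|\gamma\|_{L^\infty}\|g\|_{L^2(\Omega_T)}^{p-1}.
\end{equation}
\end{proposition}

The solution of \eqref{eq:nonlinear} with exterior value $\varphi$ is $\varphi+U$, where $U$ corresponds to $g=F_\varphi$. By uniqueness, it is real-valued when $\varphi$ is.

\subsection{Uniqueness of the coefficient}

\begin{proof}[Proof of Theorem~\ref{thm:inverse}]
Let $E=\{\gamma_1\ne\gamma_2\}\subset\Omega_T$, and consider the closed subspace
\[
 K=\{w\in X_0:\partial_tw=0\text{ a.e. on }E\}.
\]
Fix a real $\varphi\in C_c^\infty((W_1)_T)$ and a number $\delta>0$ satisfying \eqref{eq:sameDN}. Let $\delta\varphi+U_j$ be the solution for $\gamma_j$. By \eqref{eq:sameDN}, Lemma~\ref{lem:ucp} applies to $U_1-U_2$ with $W=W_2$. This difference is therefore independent of $t$, and it vanishes at $t=0$. Hence $U_1=U_2$. Subtracting the equations gives $(\gamma_1-\gamma_2)N(\partial_tU_1)=0$, that is, $U_1\in K$.

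By \eqref{eq:linearization}, $\|\delta^{-1}U_1-S_0F_\varphi\|_\E=O(\delta^{p-2})$. As $\delta$ can be taken arbitrarily small, $S_0F_\varphi\in K$. By linearity this also holds for complex $\varphi$, so Theorem~\ref{thm:runge} with $q=0$ gives $K=X_0$. In particular, $t\psi(x)\in K$ for every $\psi\in C_c^\infty(\Omega)$. Thus $E$ is a null set.
\end{proof}

\appendix
\section{Finite energy well-posedness}\label{app}

We prove Propositions~\ref{prop:linear} and~\ref{prop:nonlinear} together, by the standard energy method of Lions and Strauss \cite{LS,Strauss}. Consider
\begin{equation}\label{eq:both}
 L_qu+\gamma N(\partial_tu)=g\in L^2(0,T;H^{-r}),
\end{equation}
with $q$ admissible, $0\le\gamma\in L^\infty(\Omega_T)$ and $2\le p\le2+4r/n$. The linear case is $\gamma=0$, $p=2$.

The bound on $p$ says that $n(\frac12-\frac1p)\le\frac{2r}p$. Sobolev embedding and interpolation therefore give
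\begin{equation}\label{eq:GN}
 \|h\|_{L^p}^p\le C\|h\|_{H^{2r/p}}^p\le C\|h\|_{H^r}^2\|h\|^{p-2}.
\end{equation}
In particular, $\|\partial_tu\|_{L^p(\Omega_T)}\le C\|u\|_\E$. With $p'=p/(p-1)$, we use the dual pair
\[
 Y=L^2(0,T;\tH^r)\cap L^p(\Omega_T),\qquad Y'=L^2(0,T;H^{-r})+L^{p'}(\Omega_T).
\]

\emph{Step 1: The energy identity.} Let $u\in L^\infty(-\infty,T;\tH^s)$ vanish for $t<0$. Suppose that $\partial_tu\in Y$ and that $\partial_t^2u+(-\Delta)^su=\Phi$ in $\Omega\times(-\infty,T)$, where $\Phi\in Y'$ is extended by zero. We claim that $u\in\E_0$ and
\begin{equation}\label{eq:identity}
 \|\partial_tu(t)\|^2+\|(-\Delta)^{s/2}u(t)\|^2=2\re\int_0^t\langle\Phi,\partial_tu\rangle\,d\tau.
\end{equation}
Mollify $u$ and $\Phi$ in time as in Lemma~\ref{lem:dense}. Then $u_\eps\in C^\infty([0,T];\tH^s)$ vanishes near $0$ and solves the equation with source $\Phi_\eps$. Testing with the velocity proves \eqref{eq:identity} for $u_\eps$ and for $u_\eps-u_{\eps'}$, with their respective sources. Since $\partial_tu_\eps\to\partial_tu$ in $Y$ and $\Phi_\eps\to\Phi$ in $Y'$, the identity for the differences shows that $u_\eps$ is Cauchy in $\E_0$. Passing to the limit proves the claim.

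\emph{Step 2: Estimates and uniqueness.} Let $u\in\E_0$ and $L_qu\in Y'$. As the initial data vanish, Step~1 applies to the zero extension of $u$, with $\Phi=L_qu-(-\Delta)^r\partial_tu-qu$. Using \eqref{eq:admissible} and $\|u(t)\|^2\le T\int_0^t\|\partial_tu\|^2\,d\tau$, we obtain
\[
 \|u\|_{\E(t)}^2\le CJ(t)+C\int_0^t\|u\|_{\E(\tau)}^2\,d\tau,\qquad
 J(t)=\sup_{0\le t'\le t}\re\int_0^{t'}\langle L_qu,\partial_tu\rangle\,d\tau.
\]
Since $J$ is nondecreasing, Gronwall's inequality gives
\begin{equation}\label{eq:master}
 \|u\|_{\E(t)}^2\le CJ(t).
\end{equation}
For a solution of \eqref{eq:both}, the damping contributes $-\int\gamma|\partial_tu|^p\le0$ to the integral defining $J$. Thus $J(t)\le\int_0^t|\langle g,\partial_tu\rangle|\,d\tau$, and $u$ obeys the bounds \eqref{eq:L2} and \eqref{eq:L1}. For the difference of two solutions we have $J=0$, because
\[
 \re\bigl[(N(z)-N(w))\overline{(z-w)}\bigr]\ge0\qquad(z,w\in\C).
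\]
This proves uniqueness. Finally, the function $h=U-S_0g$ in Proposition~\ref{prop:nonlinear} solves $L_0h=-\gamma N(\partial_tU)$. By \eqref{eq:master}, H\"older's inequality and \eqref{eq:GN},
\[
 \|h\|_\E^2\le C\|\gamma\|_{L^\infty}\|U\|_\E^{p-1}\|h\|_\E.
\]
Together with $\|U\|_\E\le C\|g\|_{L^2(\Omega_T)}$, this gives \eqref{eq:linearization}.

\emph{Step 3: Existence.} Choose an orthonormal basis $(e_j)\subset C_c^\infty(\Omega)$ of $L^2(\Omega)$ whose span is dense in $\tH^s$. Let $P_m$ be the orthogonal projection onto the span of $e_1,\dots,e_m$. Let $u_m$, with values in this span and zero initial data, solve the ordinary differential equations
\begin{equation}\label{eq:galerkin}
 \langle L_qu_m+\gamma N(\partial_tu_m)-g,e_j\rangle=0,\qquad 1\le j\le m.
\end{equation}
We may test these with $\partial_tu_m$, so the computation of Step~2 bounds $\|u_m\|_{\E(t)}$ uniformly in $m$ and $t$. Hence $u_m$ exists on $[0,T]$. Along a subsequence, $u_m\to u$ weakly-$*$ in $L^\infty(0,T;\tH^s)$ and $\partial_tu_m\to\partial_tu$ weakly in $Y$.

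We claim that $N(\partial_tu_m)\to N(\partial_tu)$ weakly in $L^{p'}(\Omega_T)$ along a further subsequence. This is clear for $p=2$. If $p>2$, then $r>0$, so the inclusion $\tH^r\subset L^2(\Omega)$ is compact and $\|1-P_k\|_{\tH^r\to L^2}\to0$. Hence $(1-P_k)\partial_tu_m\to0$ in $L^2(\Omega_T)$ as $k\to\infty$, uniformly in $m$. For fixed $k$, the equations \eqref{eq:galerkin} bound the $k$ coefficients of $P_k\partial_tu_m$ in $W^{1,p'}(0,T)$, which embeds compactly in $L^2(0,T)$. It follows that $(\partial_tu_m)$ is precompact in $L^2(\Omega_T)$, so a subsequence converges almost everywhere. As $N(\partial_tu_m)$ is bounded in $L^{p'}(\Omega_T)$, the claim follows.

After extension by zero, \eqref{eq:galerkin} holds on $(-\infty,T)$. Passing to the limit and using the density of the span of the $e_j$ in $\tH^s$, we find that $u$ solves \eqref{eq:both} in $\Omega\times(-\infty,T)$. By Step~1, $u\in\E_0$.\qed

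\end{document}
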